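# Secant Varieties of Group-Based Trees and of Heisenberg Equivariant Tensors

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

This paper computes the dimensions of secant varieties and joins for two related families of varieties attached to a finite abelian group $G$ of order $N$. The first consists of the toric varieties $V_T$ of the general group-based model on a tree $T$. For the tree with three leaves this is the *tripod*, the closure of the set of $N\times N$ matrices $(x_ay_bz_{a+b})_{a,b\in G}$. The second consists of twisted forms of the tripod, which occur when one decomposes bilinear maps equivariant under a finite Heisenberg group. In both cases a parameter count gives an upper bound for the dimension, and the problem is to show that it is attained.

Baños et al. [BBD] proved that the bound is attained for a join of $r$ trees with $n$ leaves if $n\ge 2r+5$. Their Conjecture 5.1 predicts non-defectivity beyond this range. Note that $r$ must be exponentially large in $n$ before the join can fill its ambient space. For the Heisenberg group over $\mathbf F_q$, Nguyen and Nguyen [NN] determined the dimension of the second secant variety for every $q$. By computer they found all the dimensions for $q\le5$, and they deduced some further orders, at most eight, over extensions of these fields. They conjectured ([NN], Conjecture 11.1) that a general equivariant bilinear map is a sum of $\lceil q^4/(3q^2-2)\rceil$ elementary ones.

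We prove the latter conjecture, and the case of three leaves of the former. Both are contained in the following statement. All dimensions in this paper are affine.

**Theorem.** *For every finite abelian group of order $N$, the $r$-th secant variety of every twisted tripod has dimension $\min\{r(3N-2),N^2\}$. It fills its ambient space if and only if $r\ge\lfloor N/3\rfloor+1$.*

For cyclic groups this also determines the generic diagonal–circulant–diagonal rank of a square matrix, a question recorded as open in [NN], §1.

The method is to degenerate. We split the ambient space into blocks, and move $r$ points so that the limit of the span of their tangent spaces can be estimated one block at a time. In each block we find a matrix whose rows are translates of general vectors by elements of $G$, and no minor of such a matrix vanishes. The difficulty is to give each block the right number of vectors. This turns into the problem of covering $G$ by three-element sets subject to an ordering condition, which we solve along a chain of subgroups.

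For larger trees we use toric degenerations, and balance the blocks by moving one vector at a time. Here the trees may all be different, and there may be any number of them.

**Theorem.** *Let $T_1,\dots,T_r$ be binary trees with $n$ leaves. If $N\ge3$ and $n\ge22$, or if $N=2$ and $n\ge75$, then the join of $V_{T_1},\dots,V_{T_r}$ has the expected dimension.*

We do not obtain the conjecture of [BBD] in full: trees which are not binary, and the intermediate values of $n$, are not covered.

The varieties are defined in §1, and §2 contains the two independence statements which we apply inside a block. The coverings of $G$ are built in §3 and used in §4 to degenerate tangent spaces of the tripod. The toric degenerations are described in §5, and both theorems are proved in §6.

Several of the ideas involved have earlier forms. Splitting a secant problem into blocks is the method of Abo, Ottaviani and Peterson [AOP]. Recovering a lost condition from a first order term is the principle of the differential Horace method [AH]. Weights are used to bound secant dimensions in Draisma's work [Dr]. Lemma 2.2 is a variant of an argument of Ådlandsvik [Ad] and of Blomenhofer and Casarotti [BC]. For copies of a single large tree, their argument already handles those $r$ which are not close to the filling order.

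## §1. Generalities.

### §1.1. Joins and limits of tangent spaces.

We work over $\mathbf C$. The *join* of irreducible cones $X_1,\dots,X_r$ in a vector space $W$ is the closure of $X_1+\dots+X_r$. If all the $X_i$ equal $X$, it is the secant variety $Sec_r(X)$. Its dimension is at most the *expected dimension* $\min\{\sum\dim X_i,\dim W\}$.

Suppose each $X_i$ is parametrized by a polynomial map. Then the dimension of the join is at least that of the sum of the images of the differentials, at any choice of parameters. This is the easy half of Terracini's lemma.

We will let the parameters be polynomials in a variable $\epsilon$. The images of the differentials then generate a $\mathbf C[\epsilon]$-submodule $\mathcal T\subseteq W[\epsilon]$. Put
$$\mathrm{in}(\mathcal T)=\{v\in W\mid \mathcal T\text{ contains an element }\epsilon^kv+O(\epsilon^{k+1})\text{ for some }k\}.$$
This is a linear subspace. Elements of $\mathcal T$ with linearly independent initial coefficients are independent over $\mathbf C(\epsilon)$. Hence
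$$\dim\overline{X_1+\dots+X_r}\ \ge\ \dim\mathrm{in}(\mathcal T).\tag{1}$$

### §1.2. Twisted tripods and the Heisenberg group.

Let $V$ have a basis $\{e_a\mid a\in G\}$, and let $W$ have a basis $\{E(u,\gamma)\mid u,\gamma\in G\}$. For $\gamma\in G$, the *column* $W_\gamma$ is the span of the $N$ vectors $E(u,\gamma)$.

**Definition.** For any function $\omega:G^3\to\mathbf C^*$, let $\mu:V\times V\times V\to W$ be the trilinear map with
$$\mu(e_a,e_b,e_c)=\omega(a,b,c)\,E(a-b,\,c-b).$$
The *twisted tripod* $X_\omega$ is the closure of the image of $\mu$.

No cocycle condition is imposed on $\omega$. Two scalings of the arguments leave $\mu$ unchanged, so $\dim X_\omega\le3N-2$. The image of the differential of $\mu$ at $(x,y,z)$ is
$$\mu(V,y,z)+\mu(x,V,z)+\mu(x,y,V).$$

If $\omega=1$, the coefficient of $E(u,\gamma)$ in $\mu(x,y,z)$ is $\sum_bx_{u+b}\,y_b\,z_{\gamma+b}$. Its Fourier transform at a pair of characters $(\chi,\chi')$ is $\hat x(\chi)\,\hat z(\chi')\,\hat y((\chi\chi')^{-1})$. Since $\hat G\cong G$, the variety $X_1$ is linearly equivalent to the tripod of §0.

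Now let $H$ be the group of unitriangular $3\times3$ matrices over $\mathbf F_q$, and fix a non-trivial additive character $\psi$ of $\mathbf F_q$. For $t\in\mathbf F_q$, let $\mathcal H_t$ be the representation of $H$ induced from the character $\psi(t\,\cdot)$ of the center. It is realized on the functions on $G=\mathbf F_q^2$. A *channel* is a bilinear map
$$\mathcal H_s\times\mathcal H_t\to\mathcal H_{s+t},\qquad (f,g)\mapsto C[(Af)(Bg)],$$
where $A,B,C$ are equivariant endomorphisms. The *generic width* is the least $r$ for which the sums of $r$ channels are dense among all equivariant bilinear maps.

We use two facts from [NN], §3 and §4. First, the equivariant endomorphisms of $\mathcal H_s$ are exactly the operators
$$(Af)(k)=\sum_{a\in G}x_a\,\psi(-sk_1a_2)\,f(k+a),\qquad x\in\mathbf C^G.$$
Second, evaluating the output at $0\in G$ identifies the equivariant bilinear maps with all bilinear forms on $\mathcal H_s\times\mathcal H_t$.

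Let $x$ and $y$ be the coefficient vectors of $A$ and $B$, and write $(Ch)(0)=\sum_cz_ch(-c)$. The vector $z$ is arbitrary, and the channel becomes the form
$$\sum_{a,b,c}x_ay_bz_c\,\psi(sc_1a_2+tc_1b_2)\,f(a-c)\,g(b-c).$$
Take $E(u,\gamma)$ to be the form $f(u-\gamma)g(-\gamma)$. Then the closure of the set of channels is $X_\omega$, with $N=q^2$ and $\omega(a,b,c)=\psi(sc_1a_2+tc_1b_2)$.

### §1.3. Trees.

A *binary tree* is a tree with leaves $1,\dots,n$ whose other vertices are trivalent. Two leaves with a common neighbour form a *cherry*. Put
$$S=\{s\in G^n\mid s_1+\dots+s_n=0\}.$$
For each edge $e$ of a binary tree $T$, choose one of its two sides, and let $s_e$ be the sum of the $s_j$ over the leaves on that side. In Fourier coordinates (see [SS]), $V_T\subseteq\mathbf C^S$ is the closure of the torus of functions
$$t(s)=\prod_et_e(s_e),\qquad t_e:G\to\mathbf C^*.$$
The functions $\prod_jt_j(s_j)$ form a subtorus $\mathbf T$, which is the same for all trees.

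Let $\Phi_T\subseteq\mathbf C^S$ be the space of functions of the form $\sum_ef_e(s_e)$. The tangent space to $V_T$ at a point $t$ of its torus is the pointwise product $t\,\Phi_T$. The space $\Phi_T$ is stable under translation by $S$. It is spanned by $1$ and the functions $\chi(s_e)$, with $\chi$ a non-trivial character of $G$, and these are distinct characters of $S$. So for every binary tree
$$\dim V_T=\dim\Phi_T=D:=(2n-3)(N-1)+1.$$

## §2. Two independence lemmas.

A *translate of $x\in V$ by $h$* in the column $W_\gamma$ is a vector
$$\sum_a\kappa_a\,x_a\,E(a+h,\gamma),$$
where the $\kappa_a$ are non-zero constants not depending on $x$. The argument for the first lemma is of the kind used by Arsovski [Ar] in his proof of Snevily's conjecture.

**Lemma 2.1.** *Let $H_1,\dots,H_r\subseteq G$. For each $i$ and each $h\in H_i$, take a translate of $x^i$ by $h$ in $W_\gamma$. For general $x^1,\dots,x^r\in V$, these vectors span a space of dimension $\min\{N,\sum\#H_i\}$.*

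*Proof:* Regard the $x^i_a$ as variables, and form the matrix with the given vectors as rows. Every entry is a non-zero multiple of a variable, and no variable occurs twice in one row or in one column. We show by induction on the size that a square matrix with these two properties has non-zero determinant.

Choose a variable which occurs, say $k$ times. In the determinant, the coefficient of its $k$-th power is a non-zero constant times the minor obtained by deleting the $k$ rows and $k$ columns containing it. This minor is empty or is non-zero by induction. $\bullet$

**Lemma 2.2.** *Let a group $\Gamma$ act irreducibly on a vector space $U$ of dimension $m$. For $1\le i\le k$, let $\mathcal F_i$ be an irreducible $\Gamma$-stable subvariety of the Grassmannian of $f_i$-dimensional subspaces of $U$, with $1\le f_i\le f$. If $\sum f_i\le m-f^2$, then the sum of general members of $\mathcal F_1,\dots,\mathcal F_k$ is direct.*

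*Proof:* Otherwise a general member $F$ of one family meets non-trivially the sum $Z$ of general members of the preceding ones. Suppose that adding to $Z$ a new general member of one of the families increases $\dim(F\cap Z)$. Then add it, and repeat. This can happen at most $f-1$ times.

We arrive at a sum $Z=F_1+\dots+F_l$ of independently chosen general members, with
$$\dim Z\le\sum f_i+(f-1)f<m,$$
for which no such increase is possible. If $F_j'$ is a new general member of the family of $F_j$, then $F\cap Z=F\cap(Z+F_j')$. The right hand side is symmetric in $F_j$ and $F_j'$. So $F\cap Z$ is unchanged when $F_j$ is replaced by $F_j'$.

This holds for every $j$. Hence the rational map $(F,F_1,\dots,F_l)\mapsto F\cap Z$ depends on $F$ alone. It is $\Gamma$-equivariant, so its values span a non-zero $\Gamma$-stable subspace, which must be $U$. But this subspace is contained in the general $Z$, and $\dim Z<m$. $\bullet$

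## §3. Hook systems.

**Definition.** A *hook system* in $G$ consists of two lists $\beta^1,\dots,\beta^L$ and $\delta^1,\dots,\delta^L$ of elements of $G$, elements $g_1,\dots,g_r\in G$ called *corners*, and labels $\lambda(j),\rho(j)\in\{0,1,\dots,L\}$ for each corner. The *legs* of $g_j$ are
$$g_j+\beta^{\lambda(j)}\ \text{ if }\lambda(j)>0,\qquad\text{and}\qquad g_j+\delta^{\rho(j)}\ \text{ if }\rho(j)>0.$$
We require:

(H1) The corners and the legs are all distinct.

(H2) If $0<\lambda(j)<k\le L$, then $g_j+\beta^k$ is a corner. If $0<\rho(j)<k\le L$, then $g_j+\delta^k$ is a corner.

The definition is symmetric under interchanging $(\beta,\lambda)$ and $(\delta,\rho)$.

**Proposition 3.1.**

*a) $G$ has a hook system with $\lfloor N/3\rfloor$ corners, each having two legs.*

*b) If $3\nmid N$, then $G$ has a hook system with $\lfloor N/3\rfloor+1$ corners in which every element of $G$ is a corner or a leg.*

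*Proof:* Choose subgroups $G=G_0\supset G_1\supset\dots\supset G_L=0$ with non-trivial cyclic quotients. By induction on $k$, we construct a hook system with lists of length $k$, in which every corner has two legs and the set $\mathcal E$ of corners is a union of cosets of $G_k$. Moreover, the set $R_k$ of elements which are neither corners nor legs will be of one of three kinds:

(i) empty;

(ii) one coset of $G_k$;

(iii) two distinct cosets $u+G_k$ and $u+\beta^l+G_k$, for some $l\le k$, where $u+\beta^{l'}+G_k\subseteq\mathcal E$ for all $l'$ with $l<l'\le k$; or the same with $\delta$ in place of $\beta$.

For $k=0$ there are no corners, and $R_0=G$ is of kind (ii).

For the step from $k-1$ to $k$, let $\tau\in G_{k-1}$ generate $G_{k-1}/G_k$. Write the order of this quotient as $3\nu+\kappa$ with $0\le\kappa\le2$. We take $(\beta^k,\delta^k)=(\tau,2\tau)$, except in the last case below, where the order is reversed. The old corners form a union of cosets of $G_{k-1}$, so they satisfy (H2) for the new index $k$.

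Choose a representative $v$ for each coset of $G_{k-1}$ in $R_{k-1}$. For kind (iii) we may assume by symmetry that $\beta$ occurs, and we choose $v=u$ and $v=u+\beta^l$. Declare all elements of
$$v+3i\tau+G_k,\qquad 0\le i<\nu,$$
to be corners, with both labels equal to $k$. Together with their legs they cover $v+G_{k-1}$ exactly once, apart from the cosets $v-i\tau+G_k$ with $1\le i\le\kappa$. It remains to examine what is left over.

If $R_{k-1}$ is empty or $\kappa=0$, nothing is left.

Let $R_{k-1}$ be of kind (ii). If $\kappa=1$, then $R_k$ is of kind (ii). If $\kappa=2$, it is of kind (iii), with $u=v-2\tau$ and $l=k$.

Let $R_{k-1}$ be of kind (iii), and $\kappa=1$. Then $R_k$ is of kind (iii), with $u-\tau$ in place of $u$ and with the same $l$. Indeed, the conditions for $l'<k$ are inherited. For $l'=k$ we have $u-\tau+\beta^k+G_k=u+G_k$, and this consists of corners because $\nu\ge1$.

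Finally, let $R_{k-1}$ be of kind (iii), and $\kappa=2$. Here we take $(\beta^k,\delta^k)=(2\tau,\tau)$. We also declare the elements of $u-2\tau+G_k$ to be corners, with $\lambda=l$ and $\rho=k$. Their legs fill the cosets $u+\beta^l-2\tau+G_k$ and $u-\tau+G_k$. For these corners, (H2) is inherited for the indices $l<l'<k$. Adding $\beta^k$ takes them to $u+G_k$. This coset consists of corners if $\nu\ge1$, and if $\nu=0$ it is the coset $u-2\tau+G_k$ itself. Only $u+\beta^l-\tau+G_k$ is left, so $R_k$ is of kind (ii).

At the end $R_L$ has at most two elements, which proves a). For b), add the element $u$ as a new corner. Its labels are $\lambda=\rho=0$ if $R_L=\{u\}$. They are $\lambda=l$ and $\rho=0$ if $R_L=\{u,u+\beta^l\}$, and symmetrically for $\delta$. The condition in (iii) is exactly (H2) for this corner. $\bullet$

*Example 3.2.* For $G=(\mathbf Z/5)^2$, take $\beta^1=(1,0)$, $\delta^1=(2,0)$, $\beta^2=(0,2)$ and $\delta^2=(0,1)$. The five corners $(0,i)$ have labels $(1,1)$. The corners $(3,0)$ and $(4,0)$ have labels $(2,2)$. The corner $(3,3)$ has labels $(1,2)$, and $(4,4)$ has labels $(0,0)$. These nine hooks cover $G$. They account for the generic width $9$ found by computer in [NN] for $q=5$.

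## §4. Degenerations of tangent spaces to the tripod.

**Proposition 4.1.** *Suppose $G$ has a hook system with $r$ corners and $\ell$ legs. Then for every $\omega$ and every $k\ge0$,*
$$\dim Sec_{r+k}(X_\omega)\ \ge\ rN+\ell\min\{N,\,3r-1+k\}+(N-r-\ell)\min\{N,\,2r+k\}.$$

*Proof:* Write $\beta_j=\beta^{\lambda(j)}$ and $\delta_j=\delta^{\rho(j)}$. Choose general constants $c_1,\dots,c_r$, and put
$$y^j=e_0+s_j\,e_{-\beta_j},\qquad z^j=e_{g_j}+t_j\,e_{g_j+\delta_j},$$
$$s_j=c_j\,\epsilon^{4L+1-\lambda(j)},\qquad t_j=c_j\,\epsilon^{3L+1-\rho(j)}.$$
Here a term whose label is $0$ is omitted. The $t_j$ have orders between $2L+1$ and $3L$ in $\epsilon$, and the $s_j$ have orders between $3L+1$ and $4L$.

Consider the $r$ points $(x^j,y^j,z^j)$, together with $k$ points $(x^j,e_0,e_0)$ for $r<j\le r+k$. The vectors $x^j\in V$ do not depend on $\epsilon$. Let $\mathcal T$ be the module of §1.1. We exhibit vectors of $\mathrm{in}(\mathcal T)$ in each column.

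*Corners.* The map $\xi\mapsto\mu(\xi,e_0,e_{g_j})$ is an isomorphism $V\to W_{g_j}$, and $\mu(\xi,y^j,z^j)\in\mathcal T$. Therefore:

$(*)$ If $w$ lies in the column of a corner, then $\mathcal T$ contains an element $w+O(\epsilon^{2L+1})$.

In particular these $r$ columns lie in $\mathrm{in}(\mathcal T)$.

*Other columns.* Suppose $\gamma$ is not a corner. For $i\le r$, the constant terms of $\mu(x^i,y^i,e_\gamma)$ and $\mu(x^i,e_{g_i-\gamma},z^i)$ lie in $W_\gamma$. They are translates of $x^i$ by $0$ and by $\gamma-g_i\ne0$ respectively. For $i>r$, the vector $\mu(x^i,e_0,e_\gamma)$ is a translate of $x^i$ in $W_\gamma$. This gives $2r+k$ vectors.

We claim that if $\gamma$ is a leg of $g_j$, then for each $i\le r$ with $i\neq j$ there is a third translate of $x^i$ in $\mathrm{in}(\mathcal T)\cap W_\gamma$.

*The leg $\gamma=g_j+\beta_j$.* The vector $\mu(x^i,y^j,z^j)$ is tangent at the $j$-th point, and $\mu(x^i,y^i,z^j)$ is tangent at the $i$-th. So $\mathcal T$ contains their difference
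$$s_j\,\mu(x^i,e_{-\beta_j},e_{g_j})-s_i\,\mu(x^i,e_{-\beta_i},e_{g_j})+O(\epsilon^{4L+1}).$$
If $\lambda(i)<\lambda(j)$, the second term is absent or has higher order than the first. If $\lambda(i)=\lambda(j)$, the two terms combine, with the non-zero factor $c_j-c_i$. If $\lambda(i)>\lambda(j)$, the second term lies in the column of $g_j+\beta_i$, which is a corner by (H2). By $(*)$ we may then remove this term at the cost of an error $O(\epsilon^{4L+1})$.

In all cases $\mu(x^i,e_{-\beta_j},e_{g_j})\in\mathrm{in}(\mathcal T)$. It is a translate of $x^i$ by $\gamma-g_j$ in $W_\gamma$.

*The leg $\gamma=g_j+\delta_j$.* Put $b=g_i-g_j$ and
$$\xi=\sum_a\frac{\omega(a,b,g_i)}{\omega(a-b,0,g_j)}\,x^i_a\,e_{a-b},$$
so that $\mu(\xi,e_0,e_{g_j})=\mu(x^i,e_b,e_{g_i})$. Then $\mathcal T$ contains
$$\mu(\xi,y^j,z^j)-\mu(x^i,e_b,z^i)=t_j\,\mu(\xi,e_0,e_{g_j+\delta_j})-t_i\,\mu(x^i,e_b,e_{g_i+\delta_i})+O(\epsilon^{3L+1}).$$
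The two vectors on the right are translates of $x^i$ by $g_j-g_i$, in the columns of $g_j+\delta_j$ and $g_j+\delta_i$ respectively.

If $\rho(i)<\rho(j)$, the first term is the initial one. If $\rho(i)>\rho(j)$, we remove the second by (H2) and $(*)$, as before. If $\rho(i)=\rho(j)$, the initial coefficient has the form
$$\sum_a(c_j\kappa_a-c_i\kappa'_a)\,x^i_a\,E(a-b,\gamma),$$
where $\kappa_a$ and $\kappa'_a$ are non-zero and do not depend on the $c$'s. As the $c$'s are general, no coefficient vanishes. In all cases $\mathrm{in}(\mathcal T)$ contains a translate of $x^i$ by $g_j-g_i$ in $W_\gamma$.

The elements $\gamma$, $g_i$ and $g_j$ are distinct. So each of $\gamma-g_j$ and $g_j-g_i$ differs from both $0$ and $\gamma-g_i$, and the claim is proved.

Now take the $x^i$ general. By Lemma 2.1, $\mathrm{in}(\mathcal T)$ meets the column of a leg in dimension at least $\min\{N,3r-1+k\}$. It meets each remaining column in dimension at least $\min\{N,2r+k\}$. Add over the columns and apply (1). $\bullet$

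## §5. Toric degenerations.

We turn to binary trees with $n$ leaves. Fix $k<n$. For $p\in G^k$ define the *block*
$$S_p=\{s\in S\mid (s_1,\dots,s_k)=p\},$$
and let $\mathbf 1_p$ be its indicator function. Each block has $N^{n-1-k}$ elements.

A *weight* for $T$ is an injective function $w:G^k\to\mathbf R$ such that $w(s_1,\dots,s_k)=\sum_ew_e(s_e)$ for some real functions $w_e$. Every tree has weights, for instance a general $\sum_{j\le k}w_j(s_j)$. Only the order which $w$ induces on $G^k$ will matter, and the same order can be induced with all the $w_e$ taking non-negative integer values.

Given a weight, put
$$\Phi^w_p=\{\phi\cdot\mathbf 1_p\mid \phi\in\Phi_T,\ \phi=0\text{ on }S_{p'}\text{ whenever }w(p')<w(p)\},\qquad \Phi_T^w=\bigoplus_p\Phi^w_p.$$
This is the associated graded of a filtration of $\Phi_T$, so it has dimension $D$. Each $\Phi_p^w$ is stable under translation by the subgroup $S_0$. For $t\in\mathbf T$, the tangent space at the moving point $\epsilon^wt$ has initial space $t\,\Phi^w_T$. So by (1), for any weights $w_i$ for $T_i$ and any $t^i\in\mathbf T$,
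$$\dim\overline{V_{T_1}+\dots+V_{T_r}}\ \ge\ \dim\sum_it^i\,\Phi_{T_i}^{w_i}.\tag{2}$$

A translate of a weight by $\tau\in G^k$ is again a weight. Its space $\Phi_T^w$ is obtained by translating by any element of $S_\tau$.

**Definition.** A *switch* for $T$, in the direction $\pi\in G^k\setminus\{0\}$ and based at $p$, is a pair of weights $(w,w')$ such that
$$\Phi_T^w=\Psi\oplus\mathbf C\,\mathbf 1_p,\qquad \Phi_T^{w'}=\Psi\oplus\mathbf C\,\mathbf 1_{p+\pi},$$
where $\Psi$ is a sum of subspaces supported on single blocks other than $S_p$ and $S_{p+\pi}$.

By translation, a switch can be based at any $p$.

**Lemma 5.1.** *Let $N\ge3$ and $k=2$. If $\{1,2\}$ is a cherry of $T$, then $T$ has a switch in each of the $2N-2$ directions $(b,0)$ and $(0,b)$ with $b\ne0$.*

*Proof:* By symmetry it is enough to treat $(0,b)$.

We first show that any $\phi\in\Phi_T$ which vanishes on $\{s_1\ne0\}$ is constant on $\{s_1=0\}$. Since $\{1,2\}$ is a cherry, we can write $\phi=f(s_1)+g(s_2)+\phi'(s_3,\dots,s_n)$. The vanishing shows that $\phi'$ depends only on $s_1+s_2$, say $\phi'=h(s_1+s_2)$. Then
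$$f(a)+g(c)+h(a+c)=0\qquad\text{for all }a\ne0\text{ and all }c.$$
Summing over $c$ shows that $f$ is constant on $G\setminus\{0\}$. So $h$ is invariant under translation by differences of non-zero elements. Since $N\ge3$, every element is such a difference. Hence $h$ is constant, and then so is $g$, as required.

Now consider the functions $w(a,c)=w_1(a)+w_2(c)+w_3(a+c)$ on $G^2$. Let $p=(0,0)$ and $p'=(0,b)$. As a linear form in $(w_1,w_2,w_3)$,
$$w(p)-w(p')=w_2(0)-w_2(b)+w_3(0)-w_3(b).$$
No other pair of points of $G^2$ gives a proportional form. Indeed, the terms in $w_1$ and $w_2$ force such a pair to be $\{(a,0),(a,b)\}$, and the terms in $w_3$ then force $a=0$.

So there is a function $w$ whose only repeated value is $w(p)=w(p')$. We may also arrange that $p$ and $p'$ are the lightest points of the line $\{a=0\}$, and that this line is heavier than all other points. These are open conditions on the hyperplane $w(p)=w(p')$. They hold if $w_3=0$, if $w_2$ is zero at $0$ and $b$ and positive elsewhere, and if $w_1(0)$ is large.

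Perturb this function to the two sides of the hyperplane. We get two weights whose orders differ only by the transposition of $p$ and $p'$. They give the same subspaces on the blocks off the line. By the first paragraph, the line contributes only the indicator function of its lightest block. $\bullet$

**Lemma 5.2.** *Let $N=2$ and $k\ge4$. Suppose an edge of $T$, called the root edge, cuts off a subtree $T'$ with leaves $1,\dots,k$. Then there is a basis $\Pi$ of $G^k$, depending only on $T'$, such that $T$ has a switch in each direction $\pi\in\Pi$.*

*Proof:* We count the root edge among the edges of $T'$. For these edges, $s_e\in\{0,1\}$ is constant on each block.

Let $P$ be a path in $T'$ from a leaf to another leaf or to the root edge, and suppose that $P$ misses some trivalent vertex of $T'$. Let $\pi\in G^k$ be the element for which $s_e=1$ exactly on those edges of $T'$ which belong to $P$. We construct a switch in the direction $\pi$.

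There is an edge $f$ of $T'$ joining a trivalent vertex on $P$ to one off $P$. Let $e_1,e_2$ be the edges of $P$ at the first vertex, and let $e_3,e_4$ be the other edges at the second.

The characters $1$ and $\chi_e=(-1)^{s_e}$ form a basis of $\Phi_T$. Two of them agree on the subgroup $\{s_f=0\}$ exactly when their product is $\chi_f$. If three distinct edges do not meet at a vertex, then some path between two leaves contains exactly one of them, so the product of their characters is not $1$. Hence the only such pairs are $(1,\chi_f)$, $(\chi_{e_1},\chi_{e_2})$ and $(\chi_{e_3},\chi_{e_4})$. It follows that the elements of $\Phi_T$ vanishing on $\{s_f=0\}$ are spanned by the restrictions of $1$, $\chi_{e_1}$ and $\chi_{e_3}$ to $\{s_f=1\}$.

Take $w=\sum_ew_es_e+\theta(s_{e_1}-s_{e_2})$, the sum being over the edges of $T'$. Choose the $w_e$ general, on four widely separated scales. The largest is $w_f>0$, next come the other $w_e$ with $e\notin P$, then $|\theta|$, and last the $w_e$ with $e\in P$.

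The blocks with $s_f=0$ come first. Their weights do not involve $\theta$, since $s_{e_1}=s_{e_2}$ on them. The blocks with $s_f=1$ follow in consecutive pairs $\{p,p+\pi\}$, and changing the sign of $\theta$ reverses each pair.

On each pair $\chi_{e_1}$ takes both values, while $\chi_{e_3}$ is constant. So both blocks of the first pair contribute their indicator functions. The one remaining dimension is the indicator function of the lighter block in the first pair on which $\chi_{e_3}$ has the opposite value. The two signs of $\theta$ therefore give a switch.

The path from leaf $j$ to the root edge gives the $j$-th unit vector. It is admissible unless it contains all $k-1\ge3$ trivalent vertices of $T'$. In that case its second trivalent vertex is adjacent to a leaf $j'$, and we use the path from $j$ to $j'$ instead. This gives the sum of the $j$-th and $j'$-th unit vectors, and the path from $j'$ to the root edge is admissible. The $k$ directions so obtained form a basis. $\bullet$

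## §6. Dimensions of secant varieties and joins.

*Three leaves.*

**Theorem 6.1.** *For every finite abelian group $G$ of order $N$, every $\omega:G^3\to\mathbf C^*$ and every $r\ge1$,*
$$\dim Sec_r(X_\omega)=\min\{r(3N-2),\,N^2\}.$$
*Moreover, $Sec_r(X_\omega)=W$ if and only if $r\ge\lfloor N/3\rfloor+1$.*

*Proof:* Let $r_0=\lfloor N/3\rfloor$. Propositions 3.1 a) and 4.1 give
$$\dim Sec_{r_0}(X_\omega)\ge r_0N+2r_0(3r_0-1)+(N-3r_0)\,2r_0=r_0(3N-2).$$
Passing from $r$ to $r+1$ raises the dimension by at most $3N-2$. So the dimension is $r(3N-2)$ for every $r\le r_0$, and this is less than $N^2$.

It remains to show that $Sec_{r_0+1}(X_\omega)=W$. If $3\mid N$, use the same hook system and $k=1$ in Proposition 4.1. Every element is a corner or a leg, and $3r_0-1+k=N$. If $3\nmid N$, use the hook system of Proposition 3.1 b) and $k=0$. Again every element is a corner or a leg, and $3(r_0+1)-1\ge N$. In both cases the lower bound is $N^2$. $\bullet$

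In particular $\lfloor N/3\rfloor+1=\lceil N^2/(3N-2)\rceil$. By §1.2 we obtain Conjecture 11.1 of [NN]:

**Corollary 6.2.** *For every prime power $q$ and all $s,t\in\mathbf F_q$, the generic width of the equivariant bilinear maps $\mathcal H_s\times\mathcal H_t\to\mathcal H_{s+t}$ is $\lceil q^4/(3q^2-2)\rceil$.*

**Corollary 6.3.** *The tripod of any finite abelian group has no defective secant variety. A general complex $N\times N$ matrix is a sum of $\lfloor N/3\rfloor+1$, and no fewer, products $D_1CD_2$ with $D_1,D_2$ diagonal and $C$ circulant.*

*Proof:* The first statement is the case $\omega=1$. The product $D_1CD_2$ has entries $x_az_{a-b}y_b$ with $a,b\in\mathbf Z/N$, and replacing $b$ by $-b$ gives the parametrization of the tripod. The second statement follows, since the image of a dominant map contains a dense open set. $\bullet$

*Many leaves.*

We use the Shapley–Folkman lemma [St] in the following form. Let $A_1,\dots,A_r$ be non-empty finite subsets of $\mathbf R^d$. Then every point of $\sum\mathrm{conv}(A_i)$ can be written as $\sum v_i$, with $v_i\in\mathrm{conv}(A_i)$ for all $i$, and with $v_i\in A_i$ for all but at most $d$ indices.

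**Proposition 6.4.** *Let $k<n$, let $\Pi\subseteq G^k\setminus\{0\}$ generate $G^k$, and put $d=N^k(\#\Pi+1)$. Let $T_1,\dots,T_r$ be binary trees with $n$ leaves, where $rD\le N^{n-1}+D$. Suppose that at least $d(d+D)(D+3)$ of the $T_i$ have a switch in every direction $\pi\in\Pi$. Then the join of the $V_{T_i}$ has dimension $\min\{rD,N^{n-1}\}$.*

*Proof:* Given weights $w_i$ for the $T_i$, call $\sum_i\dim\Phi^{w_i}_p$ the *load* of $p\in G^k$. The loads add up to $rD$. We first make them roughly equal, and then equal to within one.

Distribute the trees having switches as evenly as possible among the directions $\pi\in\Pi$. Give each of them a switch $(w_i,w_i')$ in its direction. Give every other tree an arbitrary weight $w_i$. Each of these choices has $N^k$ translates.

To each translate attach a vector in $\mathbf R^{G^k}\oplus\mathbf R^{G^k\times\Pi}=\mathbf R^d$. Its first part is $(\dim\Phi^{w_i}_p)_p$. Its second part is the unit vector at $(p,\pi)$ for a switch in the direction $\pi$ based at $p$, and is zero if there is no switch. Let $A_i$ be the set of these vectors for $T_i$.

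Average over the translates and sum over $i$. In the resulting vector every load equals $rD/N^k$, and every coordinate $(p,\pi)$ is at least $(d+D)(D+3)-1$. Apply the Shapley–Folkman lemma to this vector, and replace each of the at most $d$ exceptional summands by any element of its set $A_i$. We obtain a choice of translates such that:

(a) the distances of the loads from $rD/N^k$ add up to at most $2dD$;

(b) for each $(p,\pi)$, the number of switches in the direction $\pi$ based at $p$ is at least
$$(d+D)(D+3)-1-d\ \ge\ d(D+1)+D^2+D.$$

Choose integer target loads which add up to $rD$ and differ from one another by at most $1$. By (a), we can reach them by moving one unit from one block to another at most $d(D+1)$ times.

Replacing $w_i$ by $w_i'$ in a switch moves one unit from $p$ to $p+\pi$, and changes nothing else. Since $\Pi$ generates the finite group $G^k$, any move is a succession of such steps in which no pair $(p,\pi)$ is repeated. So by (b), all the moves can be made, using each switch at most once. At least $D^2+D$ unused switches remain based at each $p$.

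Keep the resulting weights, and let $t^1,\dots,t^r\in\mathbf T$ be general. Fix $p$ and put $m=\#S_p=N^{n-1-k}$. The load of $p$ is at most $m+D$. By the last paragraph, $\Phi_p^{w_i}=\mathbf C\,\mathbf 1_p$ for at least $D^2+D$ indices $i$. So the spaces $\Phi_p^{w_i}$ which are different from $\mathbf C\,\mathbf 1_p$ have total dimension at most $m-D^2$, and each has dimension at most $D$.

Let $\Gamma$ be the group of automorphisms of $\mathbf C^{S_p}$ generated by multiplication by $\mathbf T$ and translation by $S_0$. The torus acts on the coordinates by distinct characters, and $S_0$ permutes the coordinates transitively. Hence $\Gamma$ acts irreducibly. Each family $\{t\,\Phi_p^{w_i}\mid t\in\mathbf T\}$ is irreducible and $\Gamma$-stable. By Lemma 2.2, the spaces $t^i\Phi^{w_i}_p$ with $\Phi_p^{w_i}\ne\mathbf C\,\mathbf 1_p$ are therefore independent.

The other indices contribute the vectors $t^i\mathbf 1_p$. These are independently chosen general members of an irreducible family which spans $\mathbf C^{S_p}$. So each raises the dimension by one until $\mathbf C^{S_p}$ is filled. Thus $\dim\sum_it^i\Phi^{w_i}_p$ is the minimum of $m$ and the load of $p$.

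The loads differ by at most $1$, so either all are at most $m$ or all are at least $m$. Sum over $p$ and apply (2). $\bullet$

**Theorem 6.5.** *Suppose that $N\ge3$ and $n\ge22$, or that $N=2$ and $n\ge75$. Then for every $r\ge1$ and all binary trees $T_1,\dots,T_r$ with $n$ leaves, the join of $V_{T_1},\dots,V_{T_r}$ has dimension $\min\{rD,N^{n-1}\}$.*

*Proof:* Put $r_0=\lfloor N^{n-1}/D\rfloor$. If $r<r_0$, we may add trees to the list, since each raises the dimension of the join by at most $D$. If $r>r_0+1$, we may discard trees. So assume that $r=r_0$ or $r=r_0+1$. Then
$$\tfrac34N^{n-1}\le rD\le N^{n-1}+D.$$
We check the remaining hypothesis of Proposition 6.4.

*$N\ge3$:* Each tree has at least two cherries. So some pair of leaves, which we number $\{1,2\}$, is a cherry in at least $4r/n^2$ of the trees. Take $k=2$ and the directions of Lemma 5.1, so that $d=N^2(2N-1)$. It is enough to have
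$$3N^{n-1}\ \ge\ n^2D\,d\,(d+D)(D+3).$$
For $N=3$ and $n=22$ we have $d=45$ and $D=83$. The left side exceeds $3\cdot10^{10}$, and the right side is less than $2\cdot10^{10}$. Raising $n$ by one multiplies the right side by at most $(23/22)^2(87/83)^3<3$. So the inequality holds for $N=3$ and all $n\ge22$.

Passing from $3$ to $N$ multiplies $D$ by at most $(N/3)^2$, and $d$ by at most $(N/3)^4$. The right side therefore grows by a factor of at most $(N/3)^{12}$, while the left side grows by $(N/3)^{n-1}$.

*$N=2$:* Root a tree at a leaf, and descend repeatedly into a branch having at least half of the current leaves. The first branch reached with at most six leaves has at least four. The number of rooted binary trees on four, five or six of the $n$ labels is
$$15\binom n4+105\binom n5+945\binom n6\le2n^6.$$
So the same subtree $T'$ occurs in at least $r/(2n^6)$ of the trees. Number its leaves $1,\dots,k$, and take the directions of Lemma 5.2. Then $d\le448$ and $D=2n-2$, and it is enough to have
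$$2^{n-3}\ \ge\ 448\,n^6D\,(448+D)(D+3).$$
For $n=75$ the left side exceeds $4\cdot10^{21}$, and the right side is less than $2\cdot10^{21}$. Raising $n$ by one multiplies the right side by less than $2$. $\bullet$

*Remark 6.6.* For $G=(\mathbf Z/2)^2$, the variety $V_T$ is that of the Kimura three-parameter model. For $G=\mathbf Z/2$, it is that of the Cavender–Farris–Neyman model. Suppose $n$ is in the range of Theorem 6.5 and $rD\le N^{n-1}$. Then the addition map from $\prod V_{T_i}$ to the join is generically finite. In other words, a general mixture on known trees determines its components up to finitely many choices whenever the parameter count allows this.

The proof of Theorem 6.1 uses a chain of subgroups, but the untwisted statement makes sense without a group. We do not know the answer to the following.

**Question.** *Let $\mathcal L$ be a Latin square of order $N$. Do all secant varieties of the toric variety parametrized by the matrices $(x_ay_bz_{\mathcal L(a,b)})$ have the expected dimension?*
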